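\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\hess}{hess}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\D{\mathcal{D}}
\def\tr{\mathfrak{t}}

\begin{document}

\title{Associated form morphism along the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n\ge4$ and $d\ge2$, we compute the dimension of the image of the discriminant divisor under the associated form map for hypersurfaces of degree $d+1$ in $\PP^{n-1}$. The divisor is contracted exactly when $d$ is at least an explicit number $d_0(n)$. For smaller $d$, the immersion of Fedorchuk and Isaev extends across the divisor once the closure of its image is normalized.
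\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Geometric Invariant Theory equips the moduli space $U_{m,n}$ of smooth hypersurfaces of degree $m\ge3$ in $\PP^{n-1}$ with a normal projective compactification $V_{m,n}$. Its boundary is the irreducible discriminant divisor $\Delta$. If $f$ is a smooth form of degree $m=d+1$, then its Milnor algebra has a Macaulay inverse system $A(f)$ of degree $N=n(d-1)$, called the \emph{associated form} of $f$ \cite{EI,AI1}. This construction defines a rational map
\[
\bar A\colon V_{m,n}\dashrightarrow V_{N,n}.
\]

Building on \cite{AI2,FI1}, Fedorchuk and Isaev proved that $\bar A$ restricts to a locally closed immersion of $U_{m,n}$ \cite[Theorem 1.1]{FI2}. They also showed that a general point of $\Delta$ goes to a form $z_1^N+G(z_2,\dots,z_n)$. From this they deduced that $\Delta$ is contracted when $n\le3$, $d\ge3$, and, by a dimension count, when $n\ge4$, $d\gg0$ \cite[Theorem 5.7, Corollary 5.9]{FI2}. For $n\ge4$, this does not identify the image of $\Delta$, nor does it say whether the immersion ever extends past $U_{m,n}$.

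We treat these questions in all degrees. Write $\bar A(\Delta)$ for the closure of the image of the generic point of $\Delta$, and set
\[
d_0(4)=37,\qquad d_0(5)=484,\qquad d_0(n)=(n-1)n^{n-2}-\lfloor n^2/2\rfloor-n+2\quad(n\ge6).
\]

\begin{theorem}\label{T:main}
For $n\ge4$ and $d\ge2$, we have
\[
\dim\bar A(\Delta)=\min\left\{\binom{n+d}{n-1}-n^2-1,\ \binom{nd-2}{n-2}-(n-1)^2\right\},
\]
where the first number is $\dim\Delta$. More precisely:
\begin{enumerate}
\item If $d<d_0(n)$, then $\Delta$ is not contracted. There is an open set $U^+\supset U_{m,n}$, with complement of codimension at least two in $V_{m,n}$, on which $\bar A$ is regular and lifts to an open immersion into the normalization of $\overline{\bar A(U_{m,n})}$. For $d\ge3$, one can choose $U^+$ so that $\bar A\colon U^+\to V_{N,n}$ is also unramified.
\item If $d\ge d_0(n)$, then $\Delta$ is contracted onto the closure of the locus of all smooth forms $z_1^N+G(z_2,\dots,z_n)$. In particular, $\bar A$ is not an immersion on any open set strictly containing $U_{m,n}$.
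\end{enumerate}
\end{theorem}

We do not prove that $\overline{\bar A(U_{m,n})}$ has a single branch along $\bar A(\Delta)$. This is why a normalization appears in (1).

The proof rests on the observation that, near a hypersurface with many nodes, the associated form is dominated by a sum of powers indexed by the nodes. This reduces the theorem to the construction of nodal hypersurfaces that are determined by the projections of their nodes, with the projections imposing independent double point conditions. We build them from an explicit quartic by repeatedly adding a hyperplane and smoothing.

Hypersurfaces with at most $n$ nodes were used to study associated forms in \cite{AI1,FI2}; see also \cite{INT}. Degenerating nodal hypersurfaces to reducible ones is a classical technique; see \cite{CG} for surfaces. Lemma \ref{L:interp} adapts the stationarity argument of \AA dlandsvik \cite{Ad}, in the form given by Nenashev \cite{Ne} and by Blomenhofer and Casarotti \cite{BC}. For cubics we use an argument of Mather--Yau type \cite{MY}.

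\subsection{Notation and conventions}
Throughout, $n\ge4$, $k=n-1$, $m=d+1$ and $N=n(d-1)$. Let $S=\CC[x_1,\dots,x_n]$ act on $\D=\CC[z_1,\dots,z_n]$ by differentiation, so that $\D_j=S_j^\vee$. Evaluation at $u\in\CC^n$ is the element $\ev^j_u=(\sum u_iz_i)^j/j!$ of $\D_j$, and $\ev_u:=\ev_u^N$. We normalize $A(f)$ to be the functional on $S_N$ that vanishes on the Jacobian ideal $J(f)$ and is $1$ on the Hessian of $f$.

Put $S'=\CC[x_2,\dots,x_n]$ and $\D'=\CC[z_2,\dots,z_n]$. Let $p=[1:0:\cdots:0]$, let $\pi\colon\PP^k\dashrightarrow\PP^{k-1}$ be the projection from $p$, and let $B_m\subset S_m$ be the space of forms singular at $p$. Finally,
\[
h_j:=\dim S'_j,\qquad P:=\dim S_m=\binom{n+d}{n-1},\qquad Q:=h_N=\binom{nd-2}{n-2},\qquad E:=P-2n.
\]

\section{Associated form of a nodal hypersurface}

We use the Euler--Jacobi formula \cite[Chapter 5]{GH}. If $k$ polynomials of degree $d$ on $\CC^k$ have $d^k$ distinct common zeros $u$ and Jacobian $\mathrm{jac}$, then $\sum_u a(u)/\mathrm{jac}(u)=0$ whenever $\deg a<k(d-1)$.

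\begin{lemma}\label{L:formula}
Let $f\in S_m$ be smooth. Let $w\in S_1$ be such that $f|_{w=0}$ is smooth and all critical points $u$ of $F=f|_{w=1}$ are non-degenerate. Then, up to a non-zero factor independent of $f$,
\[
A(f)=\sum_u\frac{\ev_u}{F(u)\hess F(u)}.
\]
\end{lemma}
\begin{proof}
Take $w=x_n$. The sum vanishes on multiples of $\partial_1f,\dots,\partial_kf$. Since $\partial_nf(u)=mF(u)$, it vanishes on multiples of $\partial_nf$ by the Euler--Jacobi formula. By Euler's relation, the Hessian of $f$ equals $m(m-1)F(u)\hess F(u)$ at each of the $d^k$ points $u$.
\end{proof}

Let $f_0\in B_m$ have only nodes as singularities, say $p_0=p,p_1,\dots,p_r$. A general $w$ satisfies the hypotheses of the lemma for $f_0$, by Bertini's theorem and by generic smoothness of the polar map. It then does so for all nearby $f$. Let $p_i(f)\in\{w=1\}$ be the critical point near $p_i$. For smooth $f$ near $f_0$ we get
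\begin{equation}\label{E:A}
A(f)=\sum_{i=0}^r\frac{\ev_{p_i(f)}}{t_i(f)}+(\text{holomorphic}).
\end{equation}
Here $t_i$ is holomorphic and homogeneous of degree $n$, and its differential at $f_0$ is a non-zero multiple of $\psi\mapsto\psi(p_i)$. The singular points of $f$ are the $p_i(f)$ with $t_i(f)=0$.

Suppose that the only singularity of $f\in B_m$ is a node at $p$. Put $f_s=f+sx_1^m$ and write $A(f_s)=\sum_jz_1^jG_j(s)$ with $G_j(s)\in\D'_{N-j}$. The function $t_0(f_s)$ has a simple zero, and $p_0(f_s)=p+O(s)$. Hence $G_N$ has a simple pole at $s=0$ and the other $G_j$ are holomorphic. Set
\[
\Phi(f):=G_0(0),\qquad\Psi(f):=G_1(0).
\]
These are morphisms on the one-nodal locus of $B_m$. Let $q_i(f)\in\CC^k$ consist of the last $k$ coordinates of $p_i(f)$. For one-nodal $f\in B_m$ near $f_0$, formula \eqref{E:A} gives, up to holomorphic terms,
\begin{equation}\label{E:Phi}
\Phi(f)=\sum_{i=1}^r\frac{\ev_{q_i(f)}}{t_i(f)},\qquad
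\Psi(f)=\sum_{i=1}^r\frac{x_1(p_i(f))\ev^{N-1}_{q_i(f)}}{t_i(f)}.
\end{equation}

Let $X\subset\D'_N$ be the closure of the image of $\Phi$. It is an irreducible $\GL(k)$-invariant cone. Suppose the nodes of $f_0$ impose independent conditions on $S_m$. The elements of $J(f_0)_m$ vanish at all nodes and realize every differential at $p$, so $p_1,\dots,p_r$ impose independent conditions on $B_m$. Thus $t_1,\dots,t_r$ are part of a local coordinate system on $B_m$. Taking $t_i=\epsilon/c_i$ and $\epsilon\to0$ in \eqref{E:Phi}, we obtain
\begin{equation}\label{E:span}
\langle\ev_{q_1(f_0)},\dots,\ev_{q_r(f_0)}\rangle\subset X.
\end{equation}

\begin{prop}\label{P:dim}
For general $f\in B_m$, the form $\Phi(f)$ is smooth and $\bar A$ sends $f$ to $z_1^N+\Phi(f)$. Moreover, $\dim\bar A(\Delta)=\dim X-k^2$, and so $\dim X\le E$.
\end{prop}
\begin{proof}
By \cite[Lemma 5.4]{FI2}, there is a hypersurface whose singularities are $n$ linearly independent nodes. By \eqref{E:span}, $X$ contains the Fermat form, so its general member is smooth. The form $A(f_{\sigma^N})$ is linearly equivalent to
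\begin{equation}\label{E:curve}
F(\sigma):=\sum_j\sigma^jz_1^jG_j(\sigma^N)=cz_1^N+\Phi(f)+\sigma z_1\Psi(f)+O(\sigma^2),\qquad c\ne0.
\end{equation}
Since $V_{m,n}$ is normal, $\bar A$ is regular at a general point of $\Delta$, and its value there is $F(0)$. If a family $z_1^N+G_s$ stays in one orbit, then $\dot G\in J(z_1^N+G)\cap\D'=J(G)$, so $G_s$ stays in one orbit. Smooth forms have finite stabilizers, whence the dimension formula. Finally, $\dim\Delta+k^2=E$.
\end{proof}

The main step towards Theorem \ref{T:main} is the following.

\begin{theorem}\label{T:X}
If $d<d_0(n)$, then $\dim X=E$. If $d\ge d_0(n)$, then $X=\D'_N$ and $Q<E$.
\end{theorem}

\subsection{Polar conditions}
Let $f\in B_m$ and $g=\partial_1f$. Let $u\ne p$ be a singular point of $f$ with $dg(u)\ne0$, for example a node. The \emph{polar conditions} at $u$ on a form $\psi$ are the $k$ linear conditions
\[
d\psi(u)\in\CC\,dg(u).
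\]
They imply $\psi(u)=0$, by Euler's relation. For a set $Z$ of such points, let $K(f,Z)\subset B_m$ be the subspace defined by the polar conditions at $Z$. It contains $\tr(f):=\CC f+S_1g$, which has dimension $n+1$ when $f$ is irreducible.

At $f_0$, the differential of $p_i$ is $\psi\mapsto-(\nabla^2F)^{-1}\nabla\psi(p_i)$. It follows that the polar conditions at $p_i$ define the kernel of the differential of $(t_i,[q_i])$.

Call $f\in B_m$ \emph{admissible} if its singularities are nodes, these impose independent conditions on $S_m$, and no line joining $p$ to another node lies on $\{f=0\}$. Let $Z(f)$ be the set of nodes other than $p$. An admissible $f$ is
\begin{itemize}
\item \emph{tight} if $K(f,Z(f)\setminus\{u_*\})=\tr(f)$ for some $u_*\in Z(f)$;
\item \emph{separated} if the double points at $\pi(u)$, $u\in Z(f)$, impose $k|Z(f)|$ independent conditions on $S'_N$.
\end{itemize}

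\begin{prop}\label{P:criteria}
Let $f_0\in B_m$ be admissible.
\begin{enumerate}
\item If $f_0$ is tight and separated, then $\dim X=E$.
\item If $d\ge3$ and the polar conditions at some $r'$ nodes are independent on $B_m$, where $kr'\ge Q$, then $X=\D'_N$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $u_*=p_r$. Rescale each $q_i$ into a fixed affine chart, absorbing the factor into $t_i$. Write $B_m=\tr(f_0)\oplus M_1$ and put $M=\CC f_0\oplus M_1$, so that $\dim M=E$. Since $S_1g$ vanishes at the nodes, there are $f\in M$ tending to $f_0$ with $t_r=\epsilon$ and $t_i=\epsilon^2$ for $1\le i<r$.

Suppose that $d\Phi_f$ kills a unit vector $\psi=af+\psi_1$, with $\psi_1\in M_1$. Differentiating \eqref{E:Phi} and using that $f_0$ is separated, we get
\[
dt_i(\psi)=O(t_i^2),\qquad dq_i(\psi)=O(t_i).
\]
By homogeneity, $dt_i(f)=nt_i$ and $dq_i(f)=0$. Hence $dt_i(\psi_1)$ and $dq_i(\psi_1)$ are $O(\epsilon^2)$ for $i<r$, and tightness gives $\psi_1=O(\epsilon^2)$. The estimate for $i=r$ now gives $na\epsilon=O(\epsilon^2)$. For small $\epsilon$, this contradicts $|\psi|=1$.

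(2) The functions $(t_i,[q_i])$ of the chosen nodes define a submersion near $f_0$. Move to a nearby form at which these $t_i$ vanish and the remaining $t_j$, $j\ge1$, do not. The argument for \eqref{E:span} shows that $X$ contains a general sum of $r'$ powers. By the Alexander--Hirschowitz theorem \cite{AH}, such sums are dense in $\D'_N$ when $N\ge5$ and $kr'\ge Q$.
\end{proof}

\section{Preliminaries on interpolation}

Let $W$ be a finite-dimensional vector space and $Y$ an irreducible variety. Suppose that a general point $u\in Y$ imposes $e$ linear conditions on $W$, depending algebraically on $u$. The \emph{rank} of a subspace $W_0\subset W$ is the number of independent conditions that a general point imposes on $W_0$.

\begin{lemma}\label{L:interp}
Let $R\ge1$.
\begin{enumerate}
\item Suppose $\codim W_0\ge(e-s)R+\binom{e-s-1}{2}$ for all $W_0$ of rank $s<e$. Then $R$ general points impose $eR$ independent conditions on $W$.
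\item Suppose no non-zero subspace has rank $0$, and $\dim W_0\le sR-\binom{s-1}{2}$ for all $W_0$ of rank $s\ge1$. Then the conditions at $R$ general points cut $W$ down to zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T_u\subset W^\vee$ be the span of the conditions at $u$. For general points, put $U_j=T_{u_1}+\dots+T_{u_j}$ and $a_j=\dim U_j-\dim U_{j-1}$. The sequence $a_j$ is non-increasing.

Suppose $a_j=a_{j+1}=s$. Then $T_u\cap U_{j-1}=T_u\cap U_j$ for general $u$. By symmetry, $T_u\cap U_{j-1}$ does not change when one $u_i$ is replaced by another general point. Hence it depends only on $u$. These intersections therefore span a fixed subspace $C$ that lies in every general $U_{j-1}$, and $W_0:=C^\perp$ has rank $s$. Modulo $C$, the increments are at most $s$, and the $j$th is equal to $s$. So the first $j$ all equal $s$, and
\begin{equation}\label{E:stationary}
\codim W_0=\sum_{i<j}(a_i-s),\qquad\dim W_0\ge\sum_i\min(a_i,s).
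\end{equation}

(1) Suppose $a_R<e$. Let $s$ be the largest repeated value below $e$, and let $j$ be its first occurrence. Then \eqref{E:stationary} gives
\[
\codim W_0\le(R-1)(e-s)+\tbinom{e-s}{2}=(e-s)R+\tbinom{e-s-1}{2}-1,
\]
a contradiction.

(2) If the conclusion fails, then $a_{R+1}\ge1$. Let $s$ be the smallest positive repeated value; if there is none, take $s=a_1$ and $W_0=W$. Then $a_{R+1-i}\ge\min(1+i,s)$ for $0\le i\le R$. Hence $\dim W_0\ge(R+1)s-\binom s2=sR-\binom{s-1}{2}+1$, a contradiction.
\end{proof}

Now let $Y\subset\PP^{k-1}$ be an integral hypersurface. At a point $u\in Y$, the $k$ \emph{ambient} conditions require a form to be singular at $u$. The $k-1$ \emph{tangential} conditions require this of its restriction to $Y$.

\begin{lemma}\label{L:bounds}
\leavevmode
\begin{enumerate}
\item Let $W_0\subset S'_j|_Y$ have tangential rank at most $s$, where $1\le s\le k-2$. Then $W_0$ restricts injectively to a general linear section of $Y$ of dimension $s-1$. If $\deg Y=j-1$, then $\dim W_0\le\binom{j+s}{s}-s-1$.
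\item Let $W^-\subset S'_{j-1}$ and $S'_1W^-\subset W\subset S'_j$, and put $b=\dim W^-|_Y$. A subspace $W_0\subset W$ of ambient rank at most $k-1$ has codimension at least $b/2$. If the rank is at most $k-2$, then the codimension is at least $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The image of the rational map defined by $W_0$ has dimension at most $s-1$, so the linear section dominates it. That section is a hypersurface in $\PP^s$, which gives the bound.

(2) There is a non-zero operator $v=\sum a_i\partial_i$, with coefficients in the function field of the cone over $Y$, such that $v(W_0)=0$ in that field. Thus $\codim W_0\ge\dim v(W)$. For $\eta\in W^-$, we have
\[
x_iv(x_{i'}\eta)-x_{i'}v(x_i\eta)=(x_ia_{i'}-x_{i'}a_i)\eta.
\]
If some $x_ia_{i'}-x_{i'}a_i$ is non-zero, then $b\le2\dim v(W)$. Otherwise $v$ is a multiple of the Euler operator, and $\dim v(W)\ge b$. If the rank is at most $k-2$, then (1) shows that $W_0|_Y\cap xW^-|_Y=0$ for a general linear form $x$.
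\end{proof}

\begin{lemma}\label{L:smooth}
Let $W$ be a space of sections of a line bundle on a smooth projective variety, and let $\phi\in W$ have nodes at a finite set $Z$. Suppose that $Z\cup\{u\}$ imposes independent conditions on $W$ for every singular point $u$ of $\phi$. Then $\phi$ is a limit of sections whose only singularities are $|Z|$ nodes converging to $Z$.
\end{lemma}
\begin{proof}
The sections near $\phi$ that retain a node near each point of $Z$ form a smooth germ. Its tangent space consists of the sections vanishing on $Z$. By hypothesis, the universal zero locus over this germ is smooth away from the retained nodes. Now apply Sard's theorem.
\end{proof}

\section{Construction of nodal hypersurfaces}

Define
\[
r_4:=12(k-2)+\binom{k-1}{3},\qquad R_m:=\left\lceil\frac{h_m+\binom{k-1}{2}}{k}\right\rceil,\qquad r_m:=r_{m-1}+R_m\quad(m\ge5).
\]

\begin{theorem}\label{T:construction}
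For each $m\ge4$, there is a tight $f\in B_m$ with $|Z(f)|=r_m$. It can be chosen separated if the following inequalities hold in each of the degrees $5,\dots,m$:
\begin{equation}\label{E:room}
Q\ge kr_m+\tbinom{k-1}{2},\qquad
h_{N-1}-kr_{m-1}\ge\tfrac{m}{m-1}\Bigl((k-1)R_m+\tbinom{k-2}{2}\Bigr).
\end{equation}
\end{theorem}

\subsection{Quartics}
\begin{prop}\label{P:quartic}
There is a tight and separated $f\in B_4$ with $|Z(f)|=r_4$.
\end{prop}
\begin{proof}
Use coordinates $y_1,\dots,y_n$, with basis vectors $e_1,\dots,e_n$, in which $p=e_1+e_2+e_3$. Below, $i,j,i'$ are distinct elements of $\{1,2,3\}$, and $a,b,c$ are distinct and at least $4$. Let
\[
f=\Bigl(\sum y_\nu^2\Bigr)^2-3\sum y_\nu^4,\qquad g=4\sum_{i\le3}y_i\Bigl(\sum y_\nu^2-3y_i^2\Bigr).
\]
The singular points of $f$ are the vectors with three entries $\pm1$ and all other entries zero, and they are nodes. Let $Z$ consist of the $r_4$ nodes
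\[
\pm e_i\pm e_j+e_a,\qquad e_1+e_a+e_b,\qquad e_a+e_b+e_c.
\]
The \emph{class} of a node is the set of indices $\ge4$ in its support. We check the required properties for $Z$. They are open conditions, so Step 1 and Lemma \ref{L:smooth} then allow us to smooth the remaining nodes.

\emph{Step 1: admissibility.} We claim that $Z\cup\{p,u\}$ imposes independent conditions on quartics for every node $u$. The monomial $\prod_{a\in I}y_a$ vanishes at the nodes whose class does not contain $I$. So it suffices that the points of class $I$ be independent in degree $4-|I|$. If $|I|\ne1$, there are at most two such points. For $I=\{a\}$, the cubics $y_iy_jy_a$, $y_i^2y_j$, $y_iy_j^2$ and $(y_a^2-y_{i'}^2)y_a$ are independent on the four points $\pm e_i\pm e_j+e_a$ and vanish at the other eight.

The quadratic term of $f$ at $p$ is
\[
f_2=4(y_1+y_2+y_3)^2-12(y_1^2+y_2^2+y_3^2)+6\sum y_a^2.
\]
It is non-zero on $Z$ and at the three nodes $p-2e_i$. In particular, no line joining $p$ to a point of $Z$ lies on the quartic.

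\emph{Step 2: separation.} The twelve nodes of class $\{a\}$ project into a plane. There they are the finite intersection points of the six lines $y_i-y_j=y_a$, which form three parallel pairs $\Lambda_i,\Lambda_i'$. The nodes $p-2e_i$ project to the three intersection points at infinity.

Order the lines as $\Lambda_1,\Lambda_2,\Lambda_3,\Lambda_1',\Lambda_2',\Lambda_3'$. Starting from the twelve double points of the plane, take the trace on each line in turn and pass to the residual scheme. The traces have lengths
\[
8,\ 7,\ 6,\ 6,\ 5,\ 4.
\]
These are at most $9,8,7,6,5,4$, so the double points are independent in degree $8$. The same procedure shows that the simple points are independent in degree $7$. Hence the twelve double points of $\PP^{k-1}$ are independent in degree $8$. This settles $n=4$.

For $n\ge5$, multiply by $\prod_{a\in I}y_a^2$ as in Step 1. It suffices that the double points of class $I$ be independent in degree $2n-2|I|$. This holds because $2n-2\ge8$ and each class with $|I|\ge2$ contains one point of $Z$.

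\emph{Step 3: tightness for $n=4$.} Let $u_*$ be the node over $\Lambda_2'\cap\Lambda_3'$. Without it, the traces have lengths $8,7,6,6,3,3$. So a sextic singular at the other eleven points is a multiple of the product of the six lines.

In the coordinates $x_\nu$, write $f=x_1^2f_2+x_1f_3+f_4$. The sextic $\delta=f_3^2-4f_2f_4=g^2-4f_2f$ is singular at the projections of the nodes, and is non-zero because $f$ is irreducible. Hence it defines the six lines. Let $\psi=x_1^2\psi_2+x_1\psi_3+\psi_4\in K(f,Z\setminus\{u_*\})$. The variation of $\delta$ along $\psi$ is
\[
\dot\delta=2f_3\psi_3-4f_4\psi_2-4f_2\psi_4=2g\,\partial_1\psi-4\psi_2f-4f_2\psi.
\]
At each $u\in Z\setminus\{u_*\}$, we have $d\dot\delta\in\CC\,dg$. But $\partial_1\dot\delta=0$, while $\partial_1g(u)=2f_2(u)\ne0$. So $\dot\delta$ is singular at the eleven points, and $\dot\delta\in\CC\delta$.

A common zero of $f_2,f_3,f_4$ would be one of the fifteen singular points of $\delta$, at which $f_2\ne0$. Thus $f_2,f_3,f_4$ is a regular sequence, and its syzygies of degree $6$ form a space of dimension $4$. Therefore $\dim K(f,Z\setminus\{u_*\})\le5$, as required.

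\emph{Step 4: tightness for $n\ge5$.} Take $u_*$ as above, of class $\{4\}$, and let $\psi\in K(f,Z\setminus\{u_*\})$. By Step 3, on each subspace $\langle e_1,e_2,e_3,e_a\rangle$ the form $\psi$ agrees with an element of $\tr(f)$. On $\langle e_1,e_2,e_3\rangle$, the form $f$ is a product of two smooth conics, so $f,y_1g,y_2g,y_3g$ are independent there. Hence these representations are compatible. After subtracting an element of $\tr(f)$, we may assume that every monomial of $\psi$ involves at least two of the variables $y_a$. We will use that if $b$ is not in the class of $u\in Z\setminus\{u_*\}$, then $\partial_bg(u)=0$, and so $\partial_b\psi(u)=0$.

On $\langle e_1,e_2,e_3,e_a,e_b\rangle$, write $\psi=y_ay_b\chi$. The quadric $\chi$ vanishes at the nodes of classes $\{a\}$ and $\{b\}$, except possibly $u_*$. Comparing the different sign choices gives
\[
\chi=\lambda(y_1^2+y_2^2+y_3^2-2y_a^2-2y_b^2)+\mu y_ay_b.
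\]
At $e_1+e_a+e_b$, we have $\partial_2\psi=0\ne\partial_2g$. Hence $d\psi=0$ there, and $\lambda=\mu=0$.

Next, on $\langle e_1,e_2,e_3,e_a,e_b,e_c\rangle$, write $\psi=y_ay_by_c\chi$. The polar conditions at $e_a+e_b+e_c$ give $\chi\in\CC(y_1+y_2+y_3)$. Then $\partial_c\psi(e_1+e_a+e_b)=0$ gives $\chi=0$. Finally, the coefficient of $y_ay_by_cy_{c'}$ in $\psi$ is $\partial_{c'}\psi(e_a+e_b+e_c)=0$. Thus $\psi=0$.
\end{proof}

\subsection{Adding a hyperplane}
We first collect some inequalities.

\begin{lemma}\label{L:numbers}
For $m\ge5$ and $R=R_m$, we have $h_m\ge k(m+k-1)$ and
\begin{align}
h_m-k&\ge(k-1)R+\tbinom{k-1}{2}+\tbinom{k-2}{2},\label{E:n1}\\
\tbinom{m+s}{s}+k-s-1&\le sR-\tbinom{s-1}{2}\qquad(1\le s\le k-2),\label{E:n2}\\
h_m-\tfrac12(h_{m-1}-k-1)&\le(k-1)R-\tbinom{k-2}{2}.\label{E:n3}
\end{align}
\end{lemma}
\begin{proof}
The ratio $h_m/(m+k-1)$ increases with $m$, and for $m=5$ it equals $k(k+1)(k+2)(k+3)/120\ge k$.

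Since $k(R-1)\le h_m+\binom{k-1}{2}-1$, inequality \eqref{E:n1} follows from $h_5/k\ge(3k^2-8k+9)/2$. For $k=3+j$, this reads $j^4+22j^3-j^2+38j+120\ge0$.

Put $\mu=(k-2)m-2(k-1)\ge1$. For \eqref{E:n2}, it suffices to bound the left side by $sh_m/k$. By convexity we may assume $s=1$ or $s=k-2$. The two inequalities are then $h_m\ge k(m+k-1)$ and $\mu h_m\ge k(m+k-1)$.

Finally, \eqref{E:n3} follows from $kh_{m-1}-2h_m\ge2(k+1)$. The left side is $\mu h_m/(m+k-1)\ge k\mu$, so this holds when $\mu\ge3$. In the remaining cases $k=3$, $m=5,6$, inequality \eqref{E:n3} reads $15.5\le16$ and $19.5\le20$.
\end{proof}

Fix an admissible $f'\in B_{m-1}$, with $m\ge5$, and put $g'=\partial_1f'$. Let $H=\{l=0\}$ be a general hyperplane, with $l(p)=1$. Then $Y=H\cap\{f'=0\}$ is a smooth irreducible hypersurface in $H$, and $\dim S_m|_Y=h_m-k$.

The form $lf'$ is singular at the nodes of $f'$ and along $Y$. Its polar is $g^\circ=f'+lg'$. At $Z(f')$, its polar conditions are those of $f'$. At a point of $Y$ they are defined by $dg^\circ=df'+g'\,dl$, and they include the tangential conditions.

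\begin{lemma}\label{L:deform}
Let $R\le R_m$. Every dense open subset of $Y^R$ contains a tuple $(u_1,\dots,u_R)$ such that $lf'$ is a limit of admissible forms $f\in B_m$ for which $Z(f)$ converges bijectively to $Z(f')\cup\{u_1,\dots,u_R\}$.
\end{lemma}
\begin{proof}
Let $W_1\subset S_m|_Y$ consist of the sections vanishing to order at least three at $u_1$. By \eqref{E:n1},
\[
\dim W_1=h_m-k-\tbinom k2\ge(k-1)(R_m-1)+\tbinom{k-2}{2}.
\]
By Lemma \ref{L:bounds}(1) and \eqref{E:n2}, a subspace of tangential rank $s\le k-2$ has dimension at most $s(R_m-1)$. Lemma \ref{L:interp}(1) shows that one triple point and $R-1$ double points, all general on $Y$, impose independent conditions on $S_m|_Y$. By symmetry, a general section singular at general points $u_1,\dots,u_R$ has a node at each of them.

Embed $Y$ by $S_m|_Y$. By \eqref{E:n1}, $R$ is at most the codimension of $Y$. The general position theorem \cite[Chapter III]{ACGH} then says that the span of $R$ general points contains no further point of $Y$. By Lemma \ref{L:smooth}, after moving the $u_j$ slightly we find $\phi\in S_m$ such that the singularities of $\phi|_Y$ are exactly nodes at the $u_j$. The $u_j$ and the nodes of $f'$ together impose independent conditions on $S_m$, since the latter do so on $lS_{m-1}$. In particular, we may assume that $\phi$ vanishes at the nodes of $f'$.

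Consider $f=lf'+t\tilde\phi$, with $t$ small and $\tilde\phi$ near $\phi$. Near $Y$, take $l$ and $f'$ as two of the local coordinates. Solving the critical point equations in these two gives $l,f'=O(t)$, and leaves the function $t(\tilde\phi|_Y+O(t))$ on $Y$. Thus the singular points of $f$ near $Y$ correspond to those of $\{\tilde\phi|_Y+O(t)=0\}$, and nodes correspond to nodes.

It follows that $f$ has one critical point near each $u_j$, and likewise near each node of $f'$. It has no singularities elsewhere. Each critical value has the form $t\,\tau(t,\tilde\phi)$. Here $\tau(0,\phi)=0$, and the differential of $\tau$ in $\tilde\phi$ is evaluation at the corresponding point. By the implicit function theorem, all the equations $\tau=0$ can be solved for small $t\ne0$. A linear transformation close to the identity returns the first node to $p$. Admissibility follows by openness, since none of the lines joining $p$ to the limit points lies on $\{lf'=0\}$.
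\end{proof}

Let $Z'\subset Z(f')$ and $K'=K(f',Z')$. Let $W\subset B_m$ be defined by the polar conditions at $Z'$; it does not depend on $H$. In the next lemma, ranks refer to the polar conditions of $lf'$ along $Y$.

\begin{lemma}\label{L:W}
For a suitable general $H$, the following hold.
\begin{enumerate}
\item $\dim W\le\dim K'+h_m$. If the polar conditions at $Z'$ are independent on $B_{m-1}$, then equality holds and $W|_Y=S_m|_Y$.
\item The kernel of $W\to W|_Y$ is $S_1g^\circ+lK'$. The largest subspace of rank $0$ is $S_1g^\circ+l\ker(K'\to K'|_Y)$. Its codimension is $\dim W|_Y+\dim K'|_Y$.
\item If $W_0\subset W$ has rank at most $k-1$, then
\[
\dim W_0\le\dim K'+h_m-\tfrac12(h_{m-1}-k-1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The kernel of restriction to $H$ is $lK'$. Under the independence hypothesis, any form can be corrected by an element of $lS_{m-1}$ so as to lie in $W$.

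(2) The space $S_1g^\circ$ lies in $W$ and has rank $0$. Modulo $S_1g^\circ$, an element of $W$ vanishing on $Y$ is $l\alpha$ with $\alpha\in K'$. It satisfies the polar conditions at $u\in Y$ if and only if $\alpha(u)=0$. Finally, an element of rank $0$ vanishes on $Y$.

(3) Let $H_0=\{l_0=0\}$ be a general hyperplane through $p$. By Bertini's theorem, $Y_0=H_0\cap\{f'=0\}$ is integral. We show that the bound holds for all general $H$ close to $H_0$.

Suppose not, and pass to the limit of a sequence of counterexamples $W_0$ as $H\to H_0$. The polar of $l_0f'$ is $l_0g'$. So at a general point of $Y_0$, the polar conditions tend to the ambient conditions in $H_0$. Hence the restriction of the limit to $H_0$ has ambient rank at most $k-1$ along $Y_0$.

Apply Lemma \ref{L:bounds}(2) to the forms on $H_0$ of degrees $m-1$ and $m$ that are singular at $p$. Here $b=h_{m-1}-k-1$, so the restriction has dimension at most $h_m-k-b/2$. The kernel of restriction to $H_0$ consists of forms $l_0\alpha$ such that $\alpha(p)=0$ and $\alpha$ satisfies the polar conditions at $Z'$. It has dimension at most $\dim K'+k$. Adding the two bounds gives a contradiction.
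\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T:construction}}]
We argue by induction, starting from Proposition \ref{P:quartic}. Let $f'\in B_{m-1}$ be tight, with distinguished node $u_*$, and put $R=R_m$. By Lemma \ref{L:deform} and semicontinuity, it suffices to verify the rank conditions for $lf'$ and the set $Z(f')\cup\{u_1,\dots,u_R\}$, where the $u_j\in Y$ are general.

\emph{Tightness.} Take $Z'=Z(f')\setminus\{u_*\}$, so that $K'=\tr(f')$. The space $\tr=\CC lf'+S_1g^\circ$ has dimension $n+1$, because $f'$ is irreducible. We apply Lemma \ref{L:interp}(2) to $W/\tr$.

The kernel of $K'\to K'|_Y$ is $\langle f',lg'\rangle$. By Lemma \ref{L:W}(2), the space $W/\tr$ has no non-zero subspace of rank $0$, and the kernel of its restriction to $Y$ has dimension $k$. The required bound for subspaces of rank $s$ follows
\begin{itemize}
\item for $1\le s\le k-2$, from Lemma \ref{L:bounds}(1) and \eqref{E:n2};
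\item for $s=k-1$, from Lemma \ref{L:W}(3) and \eqref{E:n3};
\item for $s=k$, from Lemma \ref{L:W}(1) and the definition of $R_m$.
\end{itemize}
So the polar conditions at the $u_j$ cut $W$ down to $\tr$.

\emph{Separation.} Assume that $f'$ is separated and that \eqref{E:room} holds. Let $I_j\subset S'_j$ consist of the forms singular along $\pi(Z(f'))$. Then $\dim I_N=Q-kr_{m-1}$ and $\dim I_{N-1}\ge h_{N-1}-kr_{m-1}$. Since $f'$ is admissible and $H$ is general, the hypersurface $\pi(Y)=\{y=0\}$ misses $\pi(Z(f'))$. Hence $I_j\cap yS'=yI_{j-m+1}$. Also, any non-zero $I_j$ contains an element prime to $y$, since a factor $y$ can be replaced by any form of the same degree.

We claim that
\begin{equation}\label{E:b}
b:=\dim I_{N-1}-\dim I_{N-m}\ge(k-1)R+\tbinom{k-2}{2}.
\end{equation}
Note that $b$ is the dimension of the restriction of $I_{N-1}$ to $\pi(Y)$. If $I_{N-m-1}\ne0$, then multiplication by an element prime to $y$ gives $b\ge h_m-k$, and \eqref{E:n1} applies. Suppose $I_{N-m-1}=0$. The difference $\dim I_j-\dim I_{j-1}$ is the dimension of the restriction of $I_j$ to a general hyperplane, so it is non-decreasing in $j$. Hence $b\ge\frac{m-1}{m}\dim I_{N-1}$, and \eqref{E:room} applies.

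Now apply Lemma \ref{L:interp}(1) to $I_N$ and the ambient conditions along $\pi(Y)$. For ranks $1\le s\le k-1$, the hypothesis follows from Lemma \ref{L:bounds}(2) and \eqref{E:b}. The largest subspace of rank $0$ is $y^2I_{N-2m+2}$. If it is zero, the hypothesis is the first inequality in \eqref{E:room}. Otherwise, its codimension is at least
\[
h_{2m-2}-1\ge h_{m+1}-1\ge h_m+k(k-1)-1\ge kR+\tbinom{k-1}{2}.
\]
Thus the double points at the $\pi(u_j)$ are independent on $I_N$.
\end{proof}

\section{The morphism $\Phi$}

In this section we prove Theorems \ref{T:X} and \ref{T:main}. Cubics require a separate argument.

\begin{prop}\label{P:cubic}
If $d=2$, then $\dim X=E$.
\end{prop}
\begin{proof}
Let $f=x_1f_2+f_3\in B_3$ be general. We can use $w=x_1$ in Lemma \ref{L:formula}, as the example $F=\sum(x_j^3/3-x_j^2/2)$ shows. Let $\Gamma\ni0$ be the set of critical points of $F=f_2+f_3$. It is a complete intersection of $k$ quadrics, and $F=f_2/3$ on $\Gamma$.

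Let $C_i$ be the space of functions on $\Gamma$ given by polynomials of degree at most $i$. Pair functions by $\sum_\Gamma ab/\hess F$. The Euler--Jacobi formula and a dimension count give $C_i^\perp=C_{k-1-i}$. On $\Gamma$, every linear form equals a quadratic form, because $\partial_jf_2=-\partial_jf_3$. So for $i\ge1$, the image of $S'_i$ is the subspace of $C_i$ vanishing at $0$.

Let $a\in S'_j$ with $j=2,3$. By Lemma \ref{L:formula}, $a$ annihilates $\Phi(f)$ if and only if the function $a/f_2$ on $\Gamma\setminus\{0\}$ extends to an element of $C_{N-j}^\perp=C_{j-2}$. This happens if and only if $a\in(f_2,\partial_2f,\dots,\partial_nf)=J(f)$.

Thus $J(f)\cap S'_2$ and $J(f)\cap S'_3$ are constant along a general fiber of $\Phi$. They contain $f_2$ and $f_3$. Hence $\ker d\Phi_f\subset J(f)_3\cap B_3$, a space of dimension at most $n^2-k$. On this space $d\Phi_f$ has rank at least $k^2$, since its image contains the tangent space to the orbit of $\Phi(f)$. Therefore $\dim\ker d\Phi_f\le n$, and $\dim X\ge E$.
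\end{proof}

For $n\ge5$, set $\varepsilon:=3\binom{k+4}{4}+d\binom k2$. We have $kr_4=12k(k-2)+4\binom k4\le4\binom{k+4}{4}$ and $kR_j\le h_j+\binom k2$. Hence
\begin{equation}\label{E:waste}
kr_m\le P+\varepsilon-3\tbinom k2.
\end{equation}

\begin{lemma}\label{L:threshold}
Inequalities \eqref{E:room} hold for $4\le d<d_0(n)$. If $n\ge5$ and $d\ge d_0(n)$, then $P-Q\ge n\varepsilon$.
\end{lemma}
\begin{proof}
Let $n=4$. Then $3r_m\le P+3m-11$ and
\begin{equation}\label{E:four}
Q-P=3m+20+\tfrac16m(m-5)(37-m).
\end{equation}
So $Q\ge3r_m+31$ for $5\le m\le37$. Since $h_{N-1}=Q-4m+7$, the second inequality in \eqref{E:room} follows from $\frac{m-3}{m-1}R_m\ge4m-38$. This holds because the left side is at least $(m+2)(m-3)/6$.

Let $n\ge5$. We have $h_{N-1}=(1-\frac{n-2}{nd-2})Q$ and $h_m=\frac{k}{d+n}P$. By \eqref{E:waste}, \eqref{E:n1} and $R_m\ge h_m/k$, inequalities \eqref{E:room} follow from
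\begin{equation}\label{E:suffices}
Q\ge P+\varepsilon,\qquad\Bigl(1-\frac{n-2}{nd-2}\Bigr)Q\ge P+\varepsilon-\frac{d-k}{d(d+n)}P.
\end{equation}
Put $L=(n-1)n^{n-2}$ and $c=\frac12(n^2+2n-3)-\frac1n\le\frac23n^2$, and let
\[
\vartheta(d):=\frac{LP}{Q}=d\prod_{j=2}^n\Bigl(1+\frac jd\Bigr)\prod_{j=2}^{n-1}\Bigl(1-\frac{j}{nd}\Bigr)^{-1}.
\]
The function $\vartheta(d)-d$ is a polynomial with non-negative coefficients in the $1/(d-j/n)$, so $\vartheta$ is convex. For $d>c$,
\begin{equation}\label{E:theta}
d+c\le\vartheta(d)\le\frac{d^2}{d-c}=d+c+\frac{c^2}{d-c}.
\end{equation}

\emph{The range $4\le d\le3n^2$.} At $d=4$, the ratio $P/Q=\binom{n+4}{5}/\binom{4n-2}{n-2}$ is $126/816$ for $n=5$, is $252/7315$ for $n=6$, and is at most $2^{-5}$ for $n\ge7$. At $d=3n^2$, we have $\vartheta\le\frac{27}{7}n^2\le L/5$. By convexity, $Q\ge5P$ in the whole range. Also, $\binom{k+4}{4}\le\frac59P$ and $P\ge\binom m2\binom k2$, so $\varepsilon\le\frac52P$. Now \eqref{E:suffices} follows from $\frac34\cdot5\ge\frac72+\frac14$.

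From now on $d\ge3n^2\ge75$. Then $P\ge\frac{d^4}{1680}\binom{k+4}{4}$ and $P\ge\binom m4\binom k4\ge\frac{d^4}{150}\binom k2$. Hence
\[
\frac\varepsilon P\le\frac{218}{d^3}\le\frac1{4nd}.
\]
For $n\ge6$, we have $d_0=L-\lfloor c\rfloor$. The fractional part of $c$ is $1-\frac1n$ for odd $n$ and $\frac12-\frac1n$ for even $n$.

\emph{The range $3n^2\le d<d_0$.} We claim that $\vartheta\le L-\frac1{2n}$. The upper bound in \eqref{E:theta} is increasing here, so we may take $d=d_0-1$. For $n=5$, it is $483^2/467.2<499.4$. For $n\ge6$, we have $d+c\le L-\frac1n$ and $2nc^2\le d-c$. Indeed, the latter reads $5985.3\ldots\le6434.6\ldots$ for $n=6$, and follows from $2nc^2\le n^5\le d-c$ for $n\ge7$.

Since $\vartheta\le\frac97d$, the claim gives $Q\ge\lambda P\ge P+\varepsilon$, where $\lambda=1+\frac1{4nd}$. The second inequality in \eqref{E:suffices} now follows from
\[
\lambda\,\frac{d(n-2)}{nd-2}\le1-\frac1n\le\frac{d-k}{d+n}.
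\]

\emph{The range $d\ge d_0$.} If $(n,d)=(5,484)$, then $P-Q=21910$ and $\varepsilon=3114$. In all other cases $d+c\ge L+\frac13$. Then \eqref{E:theta} gives
\[
\frac{P-Q}{P}\ge\frac1{3(d+c)}\ge\frac1{4d}\ge\frac{n\varepsilon}{P}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T:X}}]
For $d=2$, use Proposition \ref{P:cubic}. For $3\le d<d_0$, combine Theorem \ref{T:construction}, Lemma \ref{L:threshold} and Proposition \ref{P:criteria}(1).

Let $d\ge d_0$. Then $Q<E$, by Lemma \ref{L:threshold} and \eqref{E:four}. It remains to verify the hypothesis of Proposition \ref{P:criteria}(2).

Suppose $n\ge5$, and take the tight form of Theorem \ref{T:construction}. Its $kr_m$ polar conditions have rank $P-2n-1$ on $B_m$. By \eqref{E:waste}, the space of relations among them has dimension $\rho\le\varepsilon$. Discarding a node that is involved in a relation lowers this dimension. After at most $\rho$ steps, we are left with $r'$ nodes whose polar conditions are independent, and
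\[
kr'\ge P-2n-1-(k-1)\rho\ge P-k\varepsilon\ge Q.
\]

Suppose $n=4$. We show by induction on $m\ge5$ that there is an admissible $f\in B_m$ whose polar conditions are independent and for which
\[
\dim K(f,Z(f))=51+\lfloor m/3\rfloor.
\]
For $m=5$, take a general element of $B_5$. For $m\ge6$, let $f'$ be such a form of degree $m-1$. Take $Z'=Z(f')$ and $R=\lfloor h_m/3\rfloor$.

We first note that $\dim K'|_Y\ge4$. Let $K_j\subset B_j$ be defined by the polar conditions at $Z'$, so that $K'=K_{m-1}$. The restriction $K_j|_H$ has dimension $\dim K_j-\dim K_{j-1}$. These restrictions form an ideal, so their dimensions increase strictly once they are non-zero. If $\dim K'|_H\le4$, we would get $\dim K'\le10$, which is false. Hence $\dim K'|_Y\ge\dim K'|_H-1\ge4$.

By Lemma \ref{L:W}, subspaces of $W$ of ranks $0$, $1$ and $2$ have codimensions at least
\[
h_m+1\ge3R+1,\qquad h_m-4\ge2R,\qquad\lceil(h_{m-1}-4)/2\rceil\ge R,
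\]
respectively. For rank $1$, we have used that the restriction to $Y$ has dimension at most one. Lemmas \ref{L:interp}(1) and \ref{L:deform} now produce $f$. The dimension of $K$ grows by $h_m-3R$, which is $1$ if $3\mid m$ and $0$ otherwise. This completes the induction.

We thus have $3|Z(f)|=P-55-\lfloor m/3\rfloor$. For $m\ge38$, this is at least $Q$, because \eqref{E:four} gives $P-Q\ge\frac52m-20$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T:main}}]
The dimension formula and part (2) follow from Proposition \ref{P:dim} and Theorem \ref{T:X}.

Let $d<d_0$. Then $\bar A$ is regular and quasi-finite on a dense open subset $\Delta^\circ\subset\Delta$. Put $U^+=U_{m,n}\cup\Delta^\circ$. By \cite[Theorem 1.1]{FI2}, the morphism $\bar A|_{U^+}$ is quasi-finite and birational onto its image. Since $U^+$ is normal, the morphism lifts to the normalization. The lift is an open immersion by Zariski's main theorem.

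It remains to show that $\bar A$ is unramified at a general point of $\Delta$ when $d\ge3$. The ideal of $n+1$ points $p,p_1,\dots,p_n$ in general linear position is generated by quadrics. So a general form $f_0$ of degree $m\ge4$ in its square has nodes at these points and no other singularities. The projections $q_1,\dots,q_n$ are in general linear position in $\PP^{k-1}$. By \eqref{E:span}, $X$ contains a general combination $G=\sum c_i\ev_{q_i}$, which is smooth.

The quadrics annihilating $z_1^N+G$ cut out $p$ and the $n$ points $[0:q_i]$. An automorphism of $z_1^N+G$ therefore permutes these points, and it fixes $p$. It also fixes each $[0:q_i]$, because the $c_i$ are general. So the stabilizer in $\PGL(n)$ is the group $\mu_N$ that rescales $z_1$. By semicontinuity, the same holds for $z_1^N+\Phi(f)$ with $f\in B_m$ general.

Next, let $f\to f_0$ with all $t_i=\epsilon$. By \eqref{E:Phi}, the forms $\epsilon\Psi(f)$ and $\epsilon\,\partial\Phi(f)/\partial z_j$ tend to the $n$ independent forms $\sum_ix_j(p_i)\ev_{q_i}^{N-1}$, $1\le j\le n$. Hence, for general $f$, the vector $z_1\Psi(f)$ is not tangent to the orbit of the form $F(0)$ from \eqref{E:curve}.

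By Luna's slice theorem \cite{Lu}, $V_{N,n}$ is locally the quotient by $\mu_N$ of the normal space to this orbit. Choose a linear function $\xi$ of weight one on the normal space with $\xi(z_1\Psi(f))\ne0$. Then $\xi^N$ is a local function on $V_{N,n}$. Its pullback vanishes on $\Delta$, because the forms $z_1^N+G$ are fixed by $\mu_N$. By \eqref{E:curve}, the pullback vanishes to order exactly one in $s=\sigma^N$ along the curve $f_s$. At a general point of $\Delta$, both $V_{m,n}$ and $\Delta$ are smooth, and $\bar A|_\Delta$ is unramified. Hence $\bar A$ is unramified there, and it suffices to shrink $\Delta^\circ$.
\end{proof}

\end{document}
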